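\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{ntt}[equation]{}

\newcommand{\CH}{\operatorname{CH}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Fitt}{\operatorname{Fitt}}
\newcommand{\SB}{\operatorname{SB}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ff}{\mathbb{F}}
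\newcommand{\pp}{\mathbb{P}}
\newcommand{\laz}{\mathbb{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\nn}{\mathfrak{n}}

\title[Motives and the $J$-invariant over an arbitrary ring]
{Motives of twisted flag varieties and the $J$-invariant over an arbitrary coefficient ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be a torsor under a split semisimple group $G$ and let $A^*$ be a free oriented cohomology theory. Petrov and Semenov described the decompositions of the $A^*$-motive of $E/B$ by means of a Hopf algebra, assuming that $A^*(\pt)$ is a finite product of graded fields. We remove this assumption: for every free theory, every decomposition of the comodule $A^*(G/B)$ is motivic up to an automorphism. The motives so obtained are unique if $A^0(\pt)$ is semilocal, and unique after passing to a multiple in general. We determine exactly the theories for which the automorphism is never needed, and those for which the result extends to all twisted flag varieties.
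\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Let $G$ be a split semisimple group over a field $F$, let $B$ be a Borel subgroup and let $E$ be a $G$-torsor over $F$. By \cite{PSZ08} the Chow motive of $E/B$ modulo a prime is governed by a tuple of integers, the $J$-invariant. Petrov and Semenov \cite{PS21} replaced this tuple by a quotient $H$ of the Hopf algebra $A^*(G)$, which makes sense for other oriented theories $A^*$. The cohomology of a motivic summand of a twisted flag variety $E/P$, taken over a splitting field, is an $H$-comodule.

Their main result \cite[Theorem~5.7]{PS21} says that the decompositions of the motive $M(E/B)$ correspond to those of the comodule $A^*(G/B)$, and that $M(E/B)$ is built from a motive with comodule $H$. It is proved for free theories such that every finitely generated graded module over $k=A^*(\pt)$ is projective. In other words, $k$ must be a finite product of graded fields. The later applications of the method \cite{LP23,GLPS25,LSZ26} stay within this setting. The assumption excludes algebraic cobordism, integral Chow groups, integral $K^0$, the Brown--Peterson and Johnson--Wilson theories, and the integral and connective Morava $K$-theories.

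\subsection{Results}
In this article $k$ is arbitrary. Call a comodule $V$ \emph{fibrewise injective} if $V\otimes_kK$ is an injective comodule over $H\otimes_kK$ for every homomorphism from $k$ to a field $K$.

$\bullet$ We prove in Theorem~\ref{main}(a) that for every free theory each decomposition of the comodule $A^*(G/B)$ is carried by an automorphism to the realization of a decomposition of $M(E/B)$. The same holds for any $E/P$ if all the summands but one are fibrewise injective. This also extends to all free theories the splitting criterion of \cite[Theorem~6.4]{PS21}.

$\bullet$ We prove in Theorem~\ref{main}(b) that two summands $M$, $M'$ of $M(E/B)$ with isomorphic comodules satisfy $M^{\oplus n}\simeq M'^{\oplus n}$ for some $n\ge1$. If the degree zero part $k^0$ of $k$ is semilocal, then $M\simeq M'$. For such $k$ the two kinds of decompositions therefore correspond bijectively, up to isomorphism.

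$\bullet$ For rings such as $\zz_{(p)}$, $\zz_{(p)}[v_n^{\pm1}]$ and $\ff_p[v_n]$ we obtain in Theorem~\ref{dimone} a classification in terms of $H$ alone. The motives generated by $E/B$ correspond bijectively to the fibrewise injective comodules which are finitely generated projective over $k$.

$\bullet$ We show in Theorem~\ref{literal} that the comodule projectors on $A^*(G/B)$ are themselves rational, for all $G$ and $E$, if and only if the formal group law has locally constant height.

$\bullet$ We show in Theorem~\ref{allflags} that all comodule decompositions are motivic up to isomorphism, for all twisted flag varieties $E/P$, if and only if the height is at most one at every prime.

\subsection{Coinvariant cycles and rational cycles}
The proof in \cite{PS21} shows by a count of ranks that every comodule endomorphism of $A^*(G/B)$ is rational. Over a general ring this is false. For instance, on a product of two independent generic conics twice the class of a point is coinvariant in the integral Chow ring, while every zero-cycle has degree divisible by $4$. Moreover, $H$ is usually not flat over $k$.

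What remains true is that the algebra of rational endomorphisms and the algebra of comodule endomorphisms have the same span over every residue field of $k$. We show that such an inclusion of algebras is made of steps $\Lambda\subset\Lambda+\nn$ with $\nn^2\subset\Lambda$. Projectors can be moved down each step by unipotent conjugations.

The examples in Section~\ref{sec-ex} mark the limits of the results. The comodule does not determine the integral Chow motive. The classification of Theorem~\ref{dimone} fails for some Artinian $k$. Finally, for partial flag varieties no other bialgebra can take the place of $H$.

\subsection{Related work}
Several results compare motivic decompositions for particular pairs of coefficient rings. See \cite[Section~2]{VY07} for cobordism and Chow groups, \cite[Section~2]{PSZ08} and \cite{SZ15} for Chow groups with integral, $p$-local and finite coefficients, and \cite[Section~9]{GLPS24} for integral Morava $K$-theory. We borrow from \cite{PSZ08,SZ15} the idea of lifting elementary matrices. In \cite{NPSZ18} the motives generated by $E/B$ are described, for general coefficients, as projective modules over an algebra which depends on the ring of all rational cycles. The present description uses only the coaction of $H$.

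Lemma~\ref{chain} is a noncommutative analogue of Swan's description of subintegral extensions \cite{Sw80}. Proposition~\ref{flat} follows the principle that invariance of Fitting ideals forces projectivity, cf.\ \cite{Sk07}. Over a graded field it gives another proof of the lemmas in \cite[Section~5]{PS21}. For $K^0$ itself the motives of all twisted flag varieties were computed by Panin \cite{Pa94}.

\section{Background on motives and comodules}\label{sec-back}

Let $A^*=\Omega^*\otimes_\laz k$ be a free theory \cite{LM07} over a field $F$ of characteristic zero. Here $k$ is any commutative $\zz$-graded algebra over the Lazard ring $\laz$. Its formal group law is denoted by $\FF$. In Sections~\ref{sec-back}--\ref{sec-dimone} one may also take for $A^*$ the Chow theory with coefficients in a commutative ring $k$, over any field. Tensor products are taken over the coefficient ring. We fix $G$, $B$ and $E$ as above, and $P$ denotes a parabolic subgroup.

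\begin{ntt}[Rational cycles]\label{rat}
Let $Y$ and $Y'$ be products of flag varieties of $G$. They are cellular, so $A^*(Y)$ is graded free of finite rank, and the action of correspondences $\alpha\mapsto\alpha_\star$ identifies $A^*(Y\times Y')=A^*(Y)\otimes A^*(Y')$ with $\Hom_k(A^*(Y),A^*(Y'))$. A cycle on $Y$ is \emph{rational} if it comes from the twisted form ${}_EY$, and a map is rational if the corresponding cycle is. Put $N=A^*(G/B)$ and let $R\subset N$ be the subalgebra of rational cycles. We need three standard facts.

(R1) \emph{The rational cycles on $Y$ form a finitely generated $k$-module.} Indeed, $\Omega^*({}_EY)$ is generated over $\laz$ by $1$ and by classes of codimensions $1,\dots,\dim Y$ \cite[Theorem~4.4.7]{LM07}, and each $\Omega^i(Y)$ is a finitely generated abelian group. For the Chow theory the claim is clear.

(R2) \emph{Let $t$ be the degree of a finite separable splitting field of $E$. Then $tA^*(Y)$ consists of rational cycles.} This is the transfer argument, the Galois action on $A^*(Y)$ being trivial. We fix such a number $t$.

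(R3) \emph{The $N$-module $N\otimes A^*(G/P)$ has a basis of rational cycles $\xi_j$, and the rational cycles on $G/B\times G/P$ are the elements of $\bigoplus_jR\,\xi_j$.} This holds because the Bruhat decomposition makes $E/B\times E/P$ a relative cellular space over $E/B$; see \cite{CM06,NZ06}.
\end{ntt}

\begin{ntt}[The $J$-invariant]\label{jinv}
We recall some facts from \cite[Section~4]{PS21}, where no assumption on $k$ is made. Let $\varepsilon\colon N\to k$ be the pullback to a rational point. Its kernel is a nilpotent ideal. Put $I=R\cap\Ker\varepsilon$, so that $R=k\oplus I$.

The ring $A^*(G)$ is the quotient of $N$ by the ideal generated by the classes $c_1(L_\chi)$, where $\chi$ runs over the characters of $B$. In the same way $A^*(E)$ is a quotient of $A^*(E/B)$. Since the classes $c_1(L_\chi)$ lie in $I$, the $J$-invariant of \cite[Definition~4.6]{PS21} is
$$H=N/IN.$$
It is a quotient bialgebra of $A^*(G)$. The action of $G$ on $Y$ gives a coaction $\rho\colon A^*(Y)\to H\otimes A^*(Y)$. This is a ring homomorphism compatible with equivariant pullbacks and pushforwards. Rational cycles are \emph{coinvariant}, that is, they satisfy $\rho(y)=1\otimes y$. The projection $\pi\colon N\to H$ equals $(\id\otimes\varepsilon)\rho$.

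The map $a\otimes b\mapsto\Delta(a)(1\otimes b)$ is an endomorphism of $H\otimes H$, viewed as a finite module over the second factor. It is the identity modulo the nilpotent augmentation ideal. Hence it is surjective, and so bijective. Thus $H$ is a Hopf algebra.

Homomorphisms of comodules are called \emph{colinear} maps. A \emph{lattice} is a graded $H$-comodule which is finitely generated and projective over $k$. A \emph{decomposition} of a lattice is given by a complete system of orthogonal colinear projectors of degree zero. Isomorphisms of lattices have degree zero.
\end{ntt}

\begin{ntt}[Motives]
Let $\MM_P$ be the category of motives isomorphic to direct summands of finite sums of Tate twists of $M(E/P)$. For $M\in\MM_P$ the cohomology of $M$ over a splitting field of $E$ is a lattice $\omega(M)$, the \emph{realization} of $M$ \cite[Theorem~4.14]{PS21}. We normalize the gradings so that morphisms of motives induce maps of degree zero and $\omega(M(E/B))=N$. Both the Tate twist and the corresponding shift of grading are denoted by $\{i\}$.

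Rost nilpotence holds for twisted flag varieties \cite[Section~8]{CGM05}, \cite[Corollary~3.5]{GV18}. Up to a twist, every $M\in\MM_P$ is a summand of $M(E/P\times(\pp^1)^m)$ for some $m$. So the kernel of $\End(M)\to\End_k(\omega(M))$ is a nil ideal. Consequently, complete systems of orthogonal rational projectors of degree zero lift to decompositions of $M$. Also, a morphism from $M\in\MM_P$ to $M'\in\MM_{P'}$ is invertible if its realization has a rational inverse.
\end{ntt}

\begin{ntt}[Change of coefficients]
Let $K$ be a commutative $k$-algebra, not necessarily graded. For a $k$-module $V$ put $V_K=V\otimes K$. For a submodule $\Lambda\subset V$ let $\Lambda[K]\subset V_K$ be the $K$-span of its image. An element of $A^*(Y)_K$ is called rational if it lies in the $K$-span of the rational cycles, and similarly for maps. We have $R[K]=K\oplus I[K]$ and $H_K=N_K/I[K]N_K$, and (R3) remains true for $N_K$ and $R[K]$. A \emph{fibre} is a $k$-algebra which is a field.
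\end{ntt}

\section{Hopf-theoretic statements}

\begin{lem}\label{colin}
Let $K$ be a $k$-algebra and $\alpha\in A^*(Y\times Y')_K$. Then $\alpha_\star$ is colinear if and only if $\alpha$ is coinvariant.
\end{lem}
\begin{proof}
The element $\rho(\alpha)$ defines an $H_K$-linear map
$$\rho(\alpha)_\star\colon H_K\otimes A^*(Y)_K\to H_K\otimes A^*(Y')_K.$$
Since $\rho$ respects pullbacks, products and pushforwards, we have $\rho\circ\alpha_\star=\rho(\alpha)_\star\circ\rho$. So $\alpha_\star$ is colinear if and only if $\rho(\alpha)_\star$ and $\id\otimes\alpha_\star$ agree on the image of $\rho$. This image generates $H_K\otimes A^*(Y)_K$ over $H_K$, because it does so modulo the nilpotent augmentation ideal. The condition is therefore equivalent to $\rho(\alpha)=1\otimes\alpha$.
\end{proof}

\begin{prop}\label{flat}
Let $K$ be a $k$-algebra such that $H_K$ is a projective $K$-module.
\begin{enumerate}
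\item[(a)] Every coinvariant element of $N_K$ is rational.
\item[(b)] All colinear maps $N_K\to A^*(G/P)_K$ and $A^*(G/P)_K\to N_K$ are rational.
\item[(c)] There is an isomorphism of comodules $N_K\simeq H_K\otimes_KR[K]$, with the trivial coaction on $R[K]$. For $K=k$ it can be chosen of degree zero.
\end{enumerate}
\end{prop}
\begin{proof}
We write $N$, $R$, $I$, $H$ for $N_K$, $R[K]$, $I[K]$, $H_K$.

We first show that $N$ is a projective $R$-module. Splitting $K$ into a finite product, we may assume for this step that $H$ has constant rank $r$. Let $\Gamma\subset N\otimes N$ be the ring of rational cycles. Regard it as an $R$-algebra through the first factor. By (R3), multiplication gives an isomorphism of $\Gamma$-modules $N\otimes_R\Gamma\to N\otimes N$. The ring $\Gamma$ is stable under transposition, so the same is true for the second factor.

Let $\mathfrak f_i\subset R$ be the $i$-th Fitting ideal of the finite $R$-module $N$. Fitting ideals commute with base change. Hence
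$$(\mathfrak f_i\otimes1)\Gamma=\Fitt_i^\Gamma(N\otimes N)=(1\otimes\mathfrak f_i)\Gamma,\qquad\varepsilon(\mathfrak f_i)=\Fitt_i^K(H).$$
Applying $\id\otimes\varepsilon$ to the first formula, we get $\mathfrak f_i\subset\varepsilon(\mathfrak f_i)N$. Thus $\mathfrak f_{r-1}=0$. Moreover $\mathfrak f_r=R$, since $\varepsilon(\mathfrak f_r)=K$ and $I$ is nilpotent. These two equalities mean that $N$ is locally free of rank $r$ over $R$ \cite[Tag~07ZD]{Stacks}. In particular, $N$ is faithfully flat over $R$.

Now consider
$$\gamma\colon N\otimes_RN\to H\otimes N,\qquad a\otimes b\mapsto\rho(a)(1\otimes b).$$
This is a map of finitely generated projective modules over the second factor $N$. Modulo the nilpotent ideal $\Ker\varepsilon$ it is the identity map $N/IN\to H$. So $\gamma$ is bijective.

(a) If $a$ is coinvariant, then $\gamma(a\otimes1)=\gamma(1\otimes a)$. Hence $a\in R$ by faithfully flat descent.

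(b) The cycles $\xi_j$ of (R3) are coinvariant. So $\sum a_j\xi_j$ is coinvariant if and only if all $a_j\in N$ are. Now use (a), Lemma~\ref{colin} and transposition.

(c) By projectivity there is an $R$-linear map $\lambda\colon N\to R$ with $\varepsilon\lambda=\varepsilon$. If $K=k$, we replace $\lambda$ by its component of degree zero. Let $\mu\colon N\otimes_RN\to N$ send $a\otimes b$ to $a\lambda(b)$. Both $\gamma$ and $\mu$ are colinear for the coaction on the first factor, and $\pi\mu=(\id\otimes\varepsilon)\gamma$. Therefore $\sigma(h)=\mu\gamma^{-1}(h\otimes1)$ defines a colinear section of $\pi$. The map
$$H\otimes R\to N,\qquad h\otimes y\mapsto\sigma(h)y,$$
is colinear. It is a map of finitely generated projective $R$-modules which is bijective modulo $I$. Hence it is bijective.
\end{proof}

\begin{dfn}
A lattice $V$ is \emph{fibrewise injective} if $V_K$ is an injective $H_K$-comodule for every fibre $K$.
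\end{dfn}

Equivalently, each $V_K$ is a direct summand of some $H_K^{\oplus n}$, or each $V_K$ is a projective module over the dual algebra $H_K^\vee$ \cite[I.3.10, I.8.10]{Ja03}.

\begin{cor}\label{fib}
The lattice $N$ is fibrewise injective. A lattice $V$ is fibrewise injective if and only if, for every fibre $K$, the comodule $V_K$ is a direct summand of some $N_K^{\oplus n}$.
\end{cor}
\begin{proof}
By Proposition~\ref{flat}(c) we have $N_K\simeq H_K^{\oplus m}$ with $m\ge1$.
\end{proof}

\section{Descent of projectors and isomorphisms}

This section is pure algebra. Let $U$ be a graded free $k$-module of finite rank, and let $\Lambda\subset\End_k(U)$ be a graded subalgebra which is finitely generated as a $k$-module. We say that $b\in\End_k(U)$ \emph{lies fibrewise in} $\Lambda$ if $b\otimes1\in\Lambda[K]$ for every fibre $K$.

An inclusion of graded algebras $\Lambda\subset\Lambda'$ is called \emph{elementary} if there is a homogeneous two-sided ideal $\nn$ of $\Lambda'$ with
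$$\Lambda'=\Lambda+\nn,\qquad\nn^2\subset\Lambda.$$
The ideal $\nn$ need not lie in the Jacobson radical.

\begin{lem}\label{chain}
Let $b_1,\dots,b_s$ be homogeneous endomorphisms lying fibrewise in $\Lambda$, and let $\Lambda'$ be the algebra generated by $\Lambda$ and the $b_i$. Then there is a finite chain of elementary inclusions $\Lambda=\Lambda_0\subset\Lambda_1\subset\dots\subset\Lambda_m=\Lambda'$.
\end{lem}
\begin{proof}
Suppose first that $k$ is Noetherian and $\Lambda\ne\Lambda'$. Let $\mathfrak a$ be the annihilator of the finite module $\Lambda'/\Lambda$, and let $\mathfrak r$ be its radical. Both are proper homogeneous ideals. Consider the homogeneous ideal
$$\nn=\Lambda'\cap\mathfrak r\End_k(U)$$
of $\Lambda'$. By the Artin--Rees lemma we have, for large $c$,
$$\nn^c\subset\Lambda'\cap\mathfrak r^c\End_k(U)\subset\mathfrak a\Lambda'\subset\Lambda.$$

We claim that $\nn\not\subset\Lambda$. Let $\mathfrak p$ be a minimal prime over $\mathfrak a$. Then $K=(k/\mathfrak r)_{\mathfrak p}$ is a field. The algebra $\Lambda'/\nn$ embeds in $\End(U/\mathfrak rU)$, and localization is exact. Hence
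$$\bigl(\Lambda'/(\Lambda+\nn)\bigr)_{\mathfrak p}=\Lambda'[K]/\Lambda[K]=0.$$
On the other hand $(\Lambda'/\Lambda)_{\mathfrak p}\ne0$, since $\mathfrak p\supset\mathfrak a$. This proves the claim.

Take the largest $c\ge1$ with $\nn^c\not\subset\Lambda$ and put $\Lambda_1=\Lambda+\nn^c$. The inclusion $\Lambda\subset\Lambda_1$ is proper and elementary. Repeat the construction with $\Lambda_1$ in place of $\Lambda$. The process reaches $\Lambda'$, because $\Lambda'$ is a Noetherian module.

Now let $k$ be arbitrary. Choose a homogeneous basis of $U$ and homogeneous generators $a_1,\dots,a_l$ of the module $\Lambda$, and regard endomorphisms as column vectors. The hypothesis says that the matrices $(a_1,\dots,a_l)$ and $(a_1,\dots,a_l,b_1,\dots,b_s)$ have the same rank over every fibre. Equivalently, for every $r$, each $r\times r$ minor of the second matrix has a power in the ideal of $r\times r$ minors of the first. These are finitely many relations. So the matrices are defined, and the relations hold, over a finitely generated graded subring $k'\subset k$. Apply the Noetherian case to the $k'$-algebra generated by the $a_j$, and take the $k$-spans of the resulting algebras and ideals.
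\end{proof}

\begin{prop}\label{proj}
Let $e_1,\dots,e_s$ be a complete system of orthogonal projectors of degree zero on $U$, lying fibrewise in $\Lambda$. Then the algebra $\Lambda'$ generated by $\Lambda$ and the $e_i$ contains a unit $g$ of degree zero such that $ge_ig^{-1}\in\Lambda$ for all $i$.
\end{prop}
\begin{proof}
By Lemma~\ref{chain} it suffices to treat a complete system of orthogonal idempotents of degree zero in an elementary extension $\Lambda'=\Lambda+\nn$. All elements below have degree zero.

The homomorphism $\Lambda/\nn^2\to\Lambda'/\nn$ is surjective, and its kernel has square zero. So the classes of the $e_i$ lift to a complete system of orthogonal idempotents $f_i\in\Lambda/\nn^2$. The element $u=\sum f_ie_i$ of $\Lambda'/\nn^2$ satisfies $ue_i=f_iu$. It is the class of $1+x$ for some $x\in\nn$. Put
$$g=\prod_{i\ne j}(1+e_ixe_j)\in\Lambda',$$
the product being taken in any order. Each factor is a unit, since $(e_ixe_j)^2=0$. Modulo $\nn^2$ we have $u=g(1+\sum_ie_ixe_i)$, and the last factor commutes with all $e_i$. Hence $ge_ig^{-1}$ is congruent to $f_i$ modulo $\nn^2$. As $\nn^2\subset\Lambda$, it lies in $\Lambda$.
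\end{proof}

Two idempotents $e$, $f$ of degree zero in a graded algebra $\Lambda$ are \emph{equivalent} if there are $\phi\in f\Lambda e$ and $\psi\in e\Lambda f$ of degree zero with $\psi\phi=e$ and $\phi\psi=f$.

\begin{prop}\label{iso}
Assume that $t\End_k(U)\subset\Lambda$ for an integer $t\ge1$. Let $e,f\in\Lambda$ be idempotents of degree zero which are equivalent in $\End_k(U)$ by means of elements $\phi$, $\psi$ lying fibrewise in $\Lambda$. Then for some power $n$ of $t$ the matrices $e\cdot1_n$ and $f\cdot1_n$ are equivalent in $M_n(\Lambda)$.
\end{prop}
\begin{proof}
An elementary inclusion stays elementary after passing to matrices. By Lemma~\ref{chain} it therefore suffices to show that $n=t$ works when $\phi$ and $\psi$ lie in an elementary extension $\Lambda'=\Lambda+\nn$ with $t\Lambda'\subset\Lambda$. Again all elements have degree zero.

The ideal $\mathfrak c=\nn^2+t\nn$ of $\Lambda'$ is contained in $\Lambda$. Choose $y\in f\nn e$ with $\phi+y\in\Lambda$, and put $u=e+\psi y$. Then $\phi u=\phi+y\in\Lambda$. In the ring $e\Lambda'e/e\mathfrak ce$ we have $u^t=1$. So over this ring $u\cdot1_t$ is the product, for $1\le i<t$, of the diagonal matrices with entries $u^i,u^{-i}$ in places $i,i+1$ and $1$ elsewhere. By Whitehead's lemma each of these is a product of elementary matrices. Lifting the elementary matrices, we get an invertible matrix $g$ over $e\Lambda'e$ congruent to $u\cdot1_t$ modulo $\mathfrak c$.

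The matrix $\Phi=\phi g$ is congruent to $\phi u\cdot1_t$, so its entries lie in $\Lambda$. Write its inverse $\Psi=g^{-1}\psi$ as $\Psi_0+\Psi_1$, with entries in $e\Lambda f$ and $e\nn f$ respectively. Then
$$\Psi=2\Psi_0-\Psi_0\Phi\Psi_0+\Psi_1\Phi\Psi_1.$$
The last term has entries in $\nn^2$. Hence $\Psi$ has entries in $\Lambda$ too.
\end{proof}

\begin{lem}\label{CH}
Let $V$ be a finitely generated projective $k$-module and let $\mathfrak t\subset\End_k(V)$ be a submodule closed under composition. Let $\mathfrak p$ be a prime of $k$ with residue field $K$. If $\id\in\mathfrak t[K]$, then $\id\in\mathfrak t_{\mathfrak p}$.
\end{lem}
\begin{proof}
Some $\tau\in\mathfrak t_{\mathfrak p}$ reduces to the identity, so $\det\tau$ is a unit. By the Cayley--Hamilton theorem $\det\tau\cdot\id$ is a polynomial in $\tau$ without constant term.
\end{proof}

\section{Generically split motives}

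\begin{lem}\label{gensplit}
A motive $M\in\MM_P$ belongs to $\MM_B$ if and only if $\omega(M)$ is fibrewise injective.
\end{lem}
\begin{proof}
Necessity follows from Corollary~\ref{fib}. Conversely, let $\mathfrak t$ be the span of all composites $\omega(M)\to N\to\omega(M)$ of rational maps. By Corollary~\ref{fib} and Proposition~\ref{flat}(b) we have $\id\in\mathfrak t[K]$ for every fibre $K$. By Lemma~\ref{CH}, applied to all primes, $\id\in\mathfrak t$. Taking homogeneous components, we obtain morphisms
$$M\to\bigoplus_jM(E/B)\{i_j\}\to M$$
whose composite has realization $\id$. By Rost nilpotence this composite is invertible.
\end{proof}

\begin{thm}[Motivic decompositions for an arbitrary free theory]\label{main}
Let the coefficient ring $k$ be arbitrary.
\begin{enumerate}
\item[(a)] Let $M\in\MM_P$, and let $\omega(M)=V_0\oplus V_1\oplus\dots\oplus V_s$ be a decomposition in which $V_1,\dots,V_s$ are fibrewise injective. This condition is automatic for $M\in\MM_B$. Then there are a decomposition $M=M_0\oplus\dots\oplus M_s$ and an automorphism $g$ of the lattice $\omega(M)$ with $\omega(M_i)=g(V_i)$ for all $i$. The motives $M_1,\dots,M_s$ belong to $\MM_B$.

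\item[(b)] Let $M,M'\in\MM_B$ have isomorphic realizations. Then $M^{\oplus n}\simeq M'^{\oplus n}$ for some power $n$ of $t$. If $k^0$ is semilocal, or if $H$ is projective over $k$, then $M\simeq M'$.

\item[(c)] There is a motive $\mathcal R\in\MM_B$ with $\omega(\mathcal R)\simeq H$ if and only if $H$ is projective over $k$. In that case $\omega$ is full on $\MM_B$, and the decompositions of $\mathcal R$ correspond, up to isomorphism, to those of $H^\vee$ as a graded module over itself. If moreover $R\simeq\bigoplus_{i\in\mathcal I}k\{i\}$, then $M(E/B)\simeq\bigoplus_{i\in\mathcal I}\mathcal R\{i\}$.
\end{enumerate}
\end{thm}
\begin{proof}
(a) Write $\omega(M)=eU$, where $U$ is the realization of a sum of twists of $M(E/P)$ and $e$ is a rational projector. Let $\Lambda_U$ be the algebra of rational endomorphisms of $U$, and put $\Lambda=e\Lambda_Ue+k(1-e)$. By (R1) this is a finite $k$-module.

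Let $e_i\in\End_k(U)$ be the projector onto $V_i$, so that $e_i=ee_ie$. Let $i\ge1$ and let $K$ be a fibre. By Corollary~\ref{fib} the map $e_i\otimes1$ factors through some $N_K^{\oplus n}$ by colinear maps. So it is rational by Proposition~\ref{flat}(b). Thus $e_1,\dots,e_s$ lie fibrewise in $\Lambda$, and so does $e_0=e-e_1-\dots-e_s$.

Apply Proposition~\ref{proj} to the system $e_0,\dots,e_s,1-e$. The algebra generated by $\Lambda$ and the $e_i$ consists of colinear maps commuting with $e$. Hence the resulting unit $g$ restricts to an automorphism of the lattice $\omega(M)$. The projectors $ge_ig^{-1}$ are rational, so they lift to a decomposition of $M$. The last assertion follows from Lemma~\ref{gensplit}.

(b) Let $\phi\colon\omega(M)\to\omega(M')$ be an isomorphism. By Proposition~\ref{flat}(b) the maps $\phi^{\pm1}$ are rational over every fibre. Write $M\oplus M'$ as a summand of a sum of twists of $M(E/B)$, with realization $U$. By (R2), Proposition~\ref{iso} applies to $\Lambda_U$. Together with Rost nilpotence it gives the first claim. If $H$ is projective, the maps $\phi^{\pm1}$ are themselves rational, and $M\simeq M'$.

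Suppose that $k^0$ is semilocal, with maximal ideals $\mathfrak m_1,\dots,\mathfrak m_r$. For each $j$ choose an ideal $\mathfrak p_j\supset\mathfrak m_jk$ which is maximal among the proper homogeneous ideals of $k$. Then $k/\mathfrak p_j$ is a graded field, so $H/\mathfrak p_jH$ is free over it. By Proposition~\ref{flat}(b) there is a rational map $\alpha_j$ congruent to $\phi$ modulo $\mathfrak p_j$. We may take it of degree zero.

By the Chinese remainder theorem some $k^0$-linear combination $\alpha$ of the $\alpha_j$ is congruent to $\phi$ modulo every $\mathfrak p_j$. The determinant of $\phi^{-1}\alpha$ lies in $k^0$ and is congruent to $1$ modulo every $\mathfrak m_j$. So $\alpha$ is bijective. In the same way there is a rational bijection $\alpha'\colon\omega(M')\to\omega(M)$ of degree zero. By the Cayley--Hamilton theorem $(\alpha'\alpha)^{-1}$ is a polynomial in $\alpha'\alpha$. Hence $\alpha^{-1}=(\alpha'\alpha)^{-1}\alpha'$ is rational, and $M\simeq M'$.

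(c) Realizations are projective over $k$, which gives necessity. Suppose that $H$ is projective. Then $\omega$ is full on $\MM_B$ by Proposition~\ref{flat}(b). By Proposition~\ref{flat}(c) we have $N\simeq H\otimes R=H\oplus(H\otimes I)$. So $\mathcal R$ exists by (a), and the formula for $M(E/B)$ follows from (b). Finally, the colinear endomorphisms of $H$ form the algebra $H^\vee$, up to the order of multiplication.
\end{proof}

\begin{cor}\label{bij}
For every free theory a motive $M\in\MM_B$ is indecomposable if and only if the lattice $\omega(M)$ is. If $k^0$ is semilocal, or $H$ is projective, then $\omega$ induces a bijection between the decompositions of $M(E/B)$ and the decompositions of the $H$-comodule $A^*(G/B)$, both taken up to automorphisms.
\end{cor}
\begin{proof}
Use parts (a) and (b), noting that two decompositions with termwise isomorphic summands differ by an automorphism.
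\end{proof}

\section{Applications: coefficient rings of dimension one}\label{sec-dimone}

By Theorem~\ref{main}(a) the realizations of motives in $\MM_B$ are, up to isomorphism, the direct summands of finite sums of shifts of $N$. For the rings considered in this section they can be described without reference to $N$.

\begin{lem}\label{dvr}
Let $O$ be a $k$-algebra which is a discrete valuation ring, with residue field $K$. Let $W$ be an $H_O$-comodule, free of finite rank over $O$, such that $W_K$ is injective. Then every coinvariant element of $W_K$ lifts to a coinvariant element of $W$.
\end{lem}
\begin{proof}
Let $\varpi$ be a uniformizer. For a finite $O$-module $C$ put $\gr_nC=\varpi^nC/\varpi^{n+1}C$. Multiplication by $\varpi^n$ presents $\gr_nC$ as a quotient of $C_K$. Decomposing into cyclic modules, we see that
$$\gr_n(C\otimes_OC')=\gr_nC\otimes_K\gr_nC'$$
as quotients of $C_K\otimes_KC'_K$. Hence $\gr_nH_O$ is a quotient Hopf algebra of $H_K$.

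Consider the beginning of the cobar complex,
$$W\xrightarrow{d}H_O\otimes W\xrightarrow{d}H_O\otimes H_O\otimes W,\qquad dw=\rho(w)-1\otimes w.$$
The functor $\gr_n$ takes it to the corresponding complex for $W_K$ over $\gr_nH_O$. The algebra $H_K^\vee$ is free over its Hopf subalgebra $(\gr_nH_O)^\vee$ \cite{NiZ89}. So $W_K$ is injective over $\gr_nH_O$, and the latter complex is exact in the middle.

Let $w\in W$ lift a coinvariant element of $W_K$. Then $dw$ is divisible by $\varpi$. If $dw$ is divisible by $\varpi^n$, the exactness allows us to change $w$ by an element of $\varpi^nW$ so that $dw$ becomes divisible by $\varpi^{n+1}$. By the Artin--Rees lemma, $dW\cap\varpi^n(H_O\otimes W)\subset\varpi\,dW$ for large $n$. So after finitely many steps $dw=\varpi\,dw'$ for some $w'$, and $w-\varpi w'$ is the required lift.
\end{proof}

\begin{thm}\label{dimone}
Assume that $k_{\mathfrak p}$ is a field or a discrete valuation ring for every homogeneous prime $\mathfrak p$ of $k$. Then a lattice is isomorphic to the realization of a motive in $\MM_B$ if and only if it is fibrewise injective. If moreover $k^0$ is semilocal, then $\omega$ induces a bijection between the isomorphism classes of $\MM_B$ and those of fibrewise injective lattices.
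\end{thm}

The first assertion covers $\zz$ and $\zz[\beta^{\pm1}]$. Both assertions cover $\zz_{(p)}$, $\zz_{(p)}[v_n^{\pm1}]$ and $\ff_p[v_n]$.

\begin{proof}
Necessity is contained in Lemma~\ref{gensplit}. Let $V$ be fibrewise injective, and let $\mathfrak t$ be the span of all composites $V\to N\to V$ of colinear maps. Let $\mathfrak p$ be a homogeneous prime, $O=k_{\mathfrak p}$, and let $K$ be the residue field.

The modules $\Hom_O(V_O,N_O)$ and $\Hom_O(N_O,V_O)$ are comodules whose coinvariants are the colinear maps. Their reductions are injective, since the tensor product of an injective comodule with any comodule is injective \cite[I.3.10]{Ja03}. So by Lemma~\ref{dvr} colinear maps between $V_K$ and $N_K$ lift to $O$. If $O$ is a field, there is nothing to lift. The formation of colinear maps between lattices commutes with localization. Hence $\id\in\mathfrak t[K]$ by Corollary~\ref{fib}, and $\id\in\mathfrak t_{\mathfrak p}$ by Lemma~\ref{CH}.

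Thus the homogeneous ideal $\{c\in k\mid c\cdot\id\in\mathfrak t\}$ lies in no homogeneous prime, and $\id\in\mathfrak t$. Therefore $V$ is a direct summand of a finite sum of shifts of $N$. Now apply Theorem~\ref{main}(a) and (b).
\end{proof}

\section{Applications: the height of the formal group law}

In this section $k$ is fixed, while the field $F$ of characteristic zero, the group $G$ and the torsor $E$ vary.

\begin{ntt}[Heights]\label{heights}
For a prime $p$ and $n\ge0$ let $I_{p,n}\subset k$ be the ideal generated by the coefficients of $x^j$, $j<p^n$, in the $p$-series $[p](x)$ of $\FF$. Then $I_{p,0}=0$ and $I_{p,n+1}=I_{p,n}+(v_n)$, where $v_n$ is the coefficient of $x^{p^n}$. In particular $I_{p,1}=(p)$. We say that $\FF$ has \emph{locally constant height} if every $I_{p,n}$ is generated by an idempotent. We say that it has \emph{height at most one} if $I_{p,2}=k$ for all $p$.

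We use Lazard's classification \cite{La55}, \cite[Section~5]{Go08}. A law over a $\mathbb Q$-algebra, or a law with $[p](x)=0$, is isomorphic to the additive law. A law with $I_{p,n}=0$ and $v_n$ invertible, $n\ge1$, becomes isomorphic over a faithfully flat extension to the Honda law. The Honda law is defined over $\ff_p$ and is congruent to $x+y$ modulo terms of degree at least $p^n$.

Isomorphic laws over a ring $K$ give isomorphic presheaves of $K$-algebras $\Omega^*(-)\otimes_\laz K$ \cite[Theorem~6.9]{Vi19}. Rational cycles, the Hopf algebra $H_K$ and its coactions are defined by products and pullbacks. So they depend only on the isomorphism class of the law over $K$.
\end{ntt}

\begin{ntt}[Generic torsors and groups of type $\mathrm A$]\label{generic}
Every $G$ has a \emph{generic} torsor $E$ over some field, for which $A^*(E)=k$ \cite[Example~4.7]{PS21}. By \ref{jinv} we then have $H=A^*(G)$, and the algebra $R$ is generated by the classes $c_1(L_\chi)$.

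For $G=\SL_q/\mu_d$ the ring $N$ is the quotient of $k[h_1,\dots,h_q]$ by the elementary symmetric polynomials. Here $h=h_1$ is the hyperplane class of $\pp^{q-1}$. The character lattice is generated by the roots and by $d$ times the first fundamental weight. Therefore
\begin{equation}\label{typeA}
A^*(\SL_q/\mu_d)=k[x]\big/\bigl([d](x),\ \tbinom qix^i\ (1\le i\le q)\bigr),
\end{equation}
where $x$ is the image of $h$. The coaction on $A^*(\pp^{q-1})=k[h]/(h^q)$ is given by $\rho(h)=x+_\FF h$. Here and below we omit the tensor signs in such formulas.
\end{ntt}

\begin{thm}\label{literal}
The following conditions on a free theory are equivalent.
\begin{enumerate}
\item[(i)] The formal group law has locally constant height.
\item[(ii)] For all $F$, $G$ and $E$ the $J$-invariant $H$ is projective over $k$.
\item[(iii)] For all $F$, $G$ and $E$ every colinear projector of degree zero on $A^*(G/B)$ is rational.
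\end{enumerate}
\end{thm}
\begin{proof}
(i)$\Rightarrow$(ii). In a local ring $O$ of $k$ each $I_{p,n}$ generates the zero ideal or the unit ideal. By \ref{heights}, over a faithfully flat extension $O'$ of $O$ the law is isomorphic to one defined over a prime field contained in $O'$. So $H_{O'}$ is free, and $H_O$ is flat. The module $H=N/IN$ is finitely presented by (R1). Hence it is projective.

(ii)$\Rightarrow$(iii). This is Proposition~\ref{flat}(b).

(iii)$\Rightarrow$(i). We first show that every homogeneous coinvariant $u\in N$ is rational. Replace $G$ by $G\times\SL_2^m$ and $E$ by the induced torsor. This does not change $H$. It replaces $N$ by $N\otimes A^*((\pp^1)^m)$, with the trivial coaction on the second factor. For large $m$ a homogeneous basis of that factor contains distinct elements $\tau_1$, $\tau_2$ with $\deg\tau_2-\deg\tau_1=\deg u$. In terms of the matrix units $\epsilon_{ij}$ for this basis, $1\otimes\epsilon_{11}+u\otimes\epsilon_{12}$ is a colinear projector of degree zero, where $u$ acts by multiplication. It is rational by (iii). Hence so is $u$.

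Fix $p$. We show by induction on $n$ that $I_{p,n}$ is generated by an idempotent. The rationality of all coinvariants passes to direct factors of $k$. So for the induction step we may assume that $I_{p,n}=0$. Put $v=v_n$, so that $I_{p,n+1}=(v)$. It suffices to prove that $v\in(v^2)$.

Let $q=p^{n+1}$ and $G_0=\SL_q/\mu_p$. Let $R_0\subset N_0$ be the rings attached to a generic $G_0$-torsor. Since $h^q=0$, we can write
$$[p](h)=vz,\qquad z=h^{p^n}+\sum_{p^n<j<q}c_jh^j.$$
The cycle $vz$ lies in $R_0$. By \eqref{typeA} we have $A^*(G_0)/(v)=(k/v)[x]/(x^q)$. Taking the coefficient of $x^{p^n}$ defines a map $N_0\to k/v$ which vanishes on $R_0$. Lift it to a linear form $\lambda\colon N_0\to k$. Then $\lambda(R_0)\subset(v)$ and $\lambda(z)\equiv1\pmod v$.

Now take a generic torsor under $G_0\times G_0$. Its ring $R$ is spanned by the products $a\otimes b$ with $a,b\in R_0$. So $(\lambda\otimes\lambda)(R)\subset(v^2)$. Put $z_1=z\otimes1$ and $z_2=1\otimes z$. Both $vz_1$ and $vz_2$ are coinvariant. Therefore
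$$\rho(vz_1z_2)=v\rho(z_1)\rho(z_2)=(1\otimes z_1)\,v\rho(z_2)=1\otimes vz_1z_2.$$
So $vz_1z_2$ is coinvariant, and hence rational. It follows that $v\lambda(z)^2\in(v^2)$, and so $v\in(v^2)$.
\end{proof}

\begin{thm}\label{allflags}
The following conditions on a free theory are equivalent.
\begin{enumerate}
\item[(i)] The formal group law has height at most one.
\item[(ii)] For all $F$, $G$, $E$ and $P$ the motive $M(E/P)$ belongs to $\MM_B$.
\item[(iii)] For all $F$, $G$, $E$ and $P$ every decomposition of the lattice $A^*(G/P)$ is isomorphic to the realization of a decomposition of $M(E/P)$.
\end{enumerate}
\end{thm}
\begin{proof}
(i)$\Rightarrow$(ii). Over an algebraically closed fibre $K$ the law is isomorphic to the multiplicative one. So $H_K$ is a quotient of $K^0(G)\otimes_\zz K$, and hence of $K^0(G/B)\otimes_\zz K$. The latter is spanned by classes of line bundles \cite{St75}. The pullback of a line bundle $L$ on $G$ under the multiplication is $L\boxtimes L$. Thus $H_K$ is spanned by group-like elements, and $H_K^\vee$ is semisimple. The same conclusion then holds for every fibre. So every lattice is fibrewise injective, and Lemma~\ref{gensplit} applies.

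(ii)$\Rightarrow$(iii). This is Theorem~\ref{main}(a).

(iii)$\Rightarrow$(i). Suppose that $I_{p,2}\ne k$. Choose a field $F$ with central algebras $D_1$, $D_2$ of degree $p$ such that $D=D_1\otimes_FD_2$ is a division algebra. Let $G=\PGL_{p^2}\times\PGL_p\times\PGL_p$, let $E$ correspond to $(D,D_1,D_2)$, and let $X=E/P$ be the Severi--Brauer variety $\SB(D)$. We show that the lattice $V=k[h]/(h^{p^2})$ has a direct summand of rank $p$, while $M(X)$ has none.

\emph{The lattice.} Let $x,x_1,x_2\in H$ be the images of the three hyperplane classes. The line bundle $\mathcal O(1,-1,-1)$ descends to $\SB(D)\times\SB(D_1)\times\SB(D_2)$. Hence $x=x_1+_\FF x_2$. By \eqref{typeA} we have $px_i=x_i^p=0$. It follows that $px=x^p=0$.

Let $C=(k/p)[x]/(x^p)$, with the coproduct given by $\FF$. The formula $\rho(h)=x+_\FF h$ defines a coaction of $C$ on $V/p$, for which $h^p$ is coinvariant. Since $px=x^p=0$ in $H$, an endomorphism of $V$ is $H$-colinear as soon as its reduction modulo $p$ is $C$-colinear.

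Put $W=h^{p^2-p}V$, and let $\lambda\colon V/p\to k/p$ be the coefficient of $h^{p^2-p}$. The map $(\id\otimes\lambda)\rho\colon V/p\to C$ is colinear. It sends $h^{p^2-p}f(h)$ to $f(x)$, so it restricts to a bijection on the subcomodule $W/p$. We obtain a $C$-colinear projector of degree zero from $V/p$ onto $W/p$. Lift it to a projector of degree zero from $V$ onto $W$, by lifting the images of the $h^i$ with $i<p^2-p$. This projector is $H$-colinear of rank $p$.

\emph{The motive.} Let $H'$ be the $J$-invariant of $D$ regarded as a $\PGL_{p^2}$-torsor. A summand of $M(X)$ also gives a summand of $V$ as an $H'$-comodule. Let $K$ be an algebraically closed fibre in which $I_{p,2}$ vanishes. It suffices to show that $V_K$ is an indecomposable $H'_K$-comodule. By \ref{heights} we may assume that the law over $K$ is $x+y$ modulo terms of degree at least $p^2$. Then $\laz^{-i}$ maps to zero in $K$ for $0<i<p^2-1$.

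A class in $\Omega^i(X)$, $i\ge1$, restricts to $\sum_{j=i}^{p^2-1}c_jh^j$ with $c_j\in\laz^{i-j}$. The coefficients with $j>i$ vanish in $K$. So does $c_i$. Indeed, for a division algebra of $p$-primary degree, the rational Chow cycles of positive codimension on the Severi--Brauer variety are divisible by $p$ \cite[Proposition~2.1.1]{Ka95}. By the generation statement in (R1), the only rational elements of $V_K$ are therefore the constants.

The variety of Borel subgroups for $D$ is the variety of complete flags in the tangent bundle of $X$. Its cohomology is generated over that of $X$ by classes $c_1(L_\chi)$ with $\chi$ a root. These vanish in $A^*(\PGL_{p^2})$. Hence $H'_K=K[x]/(x^{p^2})$ by \eqref{typeA}, and $V_K$ is the regular comodule.

By the form of the law, $x^p$ is primitive in $H'_K$ and $x$ is primitive in $H'_K/(x^p)$. So $\Spec H'_K$ is an extension of $\alpha_p$ by $\alpha_p$, and is unipotent. Every nonzero comodule thus has a nonzero coinvariant. The coinvariants of the regular comodule form a line. Hence it is indecomposable.
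\end{proof}

\section{Counterexamples}\label{sec-ex}

\begin{example}[The multiple in Theorem~\ref{main}(b) is needed]
Let $A^*=\CH^*$ with integral coefficients, let $G=\PGL_3\times\PGL_3$ and let $E$ be generic. By \eqref{typeA},
$$H=\zz[x_1,x_2]/(3x_1,3x_2,x_1^3,x_2^3).$$
So every endomorphism of a lattice which is divisible by $3$ is colinear. We may take $t=9$.

Let $X$ be the product of the two Severi--Brauer surfaces, and put $V=\CH^*(\pp^2\times\pp^2)$. The projection $E/B\to X$ is a tower of two projective bundles with fibre $\pp^1$. Hence $M\oplus M$ is a summand of $M(E/B)$, where $M=M(X)\{1\}$. By \ref{generic} the ring $R$ is spanned by products of rational cycles from the two factors. So every zero-cycle on $E/B$, and hence on $X$, has degree divisible by $9$.

Let $\alpha$ be a rational endomorphism of $V$ of degree zero. The comodule $V/3$ is the regular comodule $H/3$, whose endomorphisms of degree zero are scalars. So $\alpha=a+3\alpha'$ with $a\in\zz$. The trace of $\alpha$ is the degree of a zero-cycle on $X$, and $V$ has rank $9$. Thus $9$ divides $\tr(3\alpha')$, and
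\begin{equation}\label{det}
\det\alpha\equiv a^9+a^8\tr(3\alpha')\equiv a^9\equiv0\text{ or }\pm1\pmod9.
\end{equation}

Let $g$ be the automorphism of $V\oplus V$ which is the identity in positive codimensions and acts in codimension zero by
$$\begin{pmatrix}4&9\\27&61\end{pmatrix}\in\SL_2(\zz).$$
It is colinear, being the identity modulo $3$. Let $e$ be the projector onto the first summand. Then $geg^{-1}\equiv e\pmod9$, so $geg^{-1}$ is rational. It defines a summand $M'$ of $M\oplus M$ with $\omega(M')=g(V\oplus0)\simeq\omega(M)$.

An isomorphism $M\to M'$ would give a rational map $V\to V\oplus V$ of the form $y\mapsto g(uy,0)$, where $u$ is an automorphism of the abelian group $V$. Its first component has determinant $\pm4$, contrary to \eqref{det}. Hence $M\not\simeq M'$.
\end{example}

\begin{example}[Theorem~\ref{dimone} fails for general $k$]
Let $k=\ff_2[a,b]/(a,b)^2$ with $\deg a=-1$ and $\deg b=-3$, and let $\FF=x+y+axy+bx^2y^2$. Take a generic torsor under $(\SL_8/\mu_2)^3$. By \eqref{typeA} we have $\Spec H=\mathcal G^3$, where $\mathcal G=\Spec k[x]/(x^8,ax^2+bx^4)$. We regard comodules as representations of this group functor.

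The invariants of $\mathcal G$ on $U=k[h]/(h^8)$ are $k\oplus\ff_2\,y(h)$, where $y(h)=ah^2+bh^4$. Indeed, let $f_0+af_1+bf_2$ be invariant, with $f_i\in\ff_2[h]/(h^8)$. Put $\delta f=f(x+h)-f(h)$. Then $f_0$ is constant, and $\delta f_1=\theta x^2$, $\delta f_2=\theta x^4$ for some $\theta\in\ff_2[x,h]/(x^8,h^8)$. The second equation forces $f_2=\eta h^4$ up to a constant, with $\eta\in\ff_2$, and $\theta\equiv\eta\pmod{x^4}$. Then $\delta(f_1-\eta h^2)\equiv0\pmod{x^6}$, so $f_1-\eta h^2$ is constant.

Let $W=U^{\otimes3}$, with variables $h_1,h_2,h_3$, and let $Z_i\subset W$ be the invariants of the $i$-th factor of $\mathcal G^3$. For $\{i,j,l\}=\{1,2,3\}$ put
$$w_i=y(h_i)(h_j^2h_l^4+h_j^4h_l^2)\in Z_i.$$
Then $w_1+w_2+w_3=0$. For a point $g=(g_1,g_2,g_3)$ of $\mathcal G^3$ put $c(g)=g_1w_2-w_2=g_1w_3-w_3$. This element is fixed by the second and third factors, so $c$ is a cocycle.

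It is not a coboundary. Otherwise there is $w\in Z_2\cap Z_3$ with $w-w_2\in Z_1$. The projection onto the span of the monomials divisible by $h_1h_2h_3$ preserves each $Z_i$ and fixes $w_2$. So we may assume that $w=y(h_2)f(h_1,h_3)=y(h_3)f'(h_1,h_2)$, with $f$, $f'$ defined over $\ff_2$. Comparing the coefficients of $a$ and of $b$ gives $w=0$. But $w_2\notin Z_1$.

Define a representation on $V=W\oplus W$ by
$$g(u,u')=(gu+c(g)\cdot gu',\ gu').$$
After a shift of the second summand, $V$ is a lattice. It is fibrewise injective, since $V_{\ff_2}\simeq H_{\ff_2}^{\oplus2}$. Suppose that it is the realization of a motive in $\MM_B$. By Proposition~\ref{flat}(a) the invariant $(0,1)\in V_{\ff_2}$ then lifts to an invariant $(u,u')\in V$. Here $u'$ is an invariant unit of $W$, and $c$ is the coboundary of $u/u'$. This is a contradiction.
\end{example}

For such coefficient rings we do not have a description of the image of $\omega$ in terms of $H$ alone. The description by summands of sums of shifts of $N$ remains valid.

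\begin{example}[No bialgebra describes all twisted flag varieties]
Let $A^*=\CH^*\otimes\ff_2$, and let $Q$ be the quadric of an anisotropic five-dimensional Pfister neighbour. Let $h$ and $\pt$ be the classes of a hyperplane section and of a point on the split quadric $\overline Q$. The Rost projector $1\times\pt+\pt\times1$ is rational \cite{Ro98}. Multiplying it by $1\times h$, we see that $\pt\times h$ is rational.

Let any bialgebra over $\ff_2$ coact on $A^*(\overline Q)$ in such a way that the rational correspondences between the powers $Q^i$, $i\ge0$, are colinear. Then $h\ne0$ and $\pt\otimes h$ are coinvariant. Hence so is $\pt$, and $u\mapsto\deg(u)\,\pt$ is a colinear projector of rank one. But $M(Q)$ has no summand of rank one. Indeed, the trace of a rational projector is the degree of a zero-cycle on $Q$, which is even by Springer's theorem.
\end{example}

\begin{thebibliography}{GLPS25}

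\bibitem[CGM05]{CGM05} V.~Chernousov, S.~Gille, A.~Merkurjev, \emph{Motivic decomposition of isotropic projective homogeneous varieties}, Duke Math. J. \textbf{126} (2005), 137--159.

\bibitem[CM06]{CM06} V.~Chernousov, A.~Merkurjev, \emph{Motivic decomposition of projective homogeneous varieties and the Krull--Schmidt theorem}, Transform. Groups \textbf{11} (2006), 371--386.

\bibitem[GLPS24]{GLPS24} N.~Geldhauser, A.~Lavrenov, V.~Petrov, P.~Sechin, \emph{Morava $K$-theory of orthogonal groups and motives of projective quadrics}, arXiv:2011.14720.

\bibitem[GLPS25]{GLPS25} N.~Geldhauser, A.~Lavrenov, V.~Petrov, P.~Sechin, \emph{Morava $J$-invariant}, arXiv:2409.14099.

\bibitem[GV18]{GV18} S.~Gille, A.~Vishik, \emph{Rost nilpotence and free theories}, Doc. Math. \textbf{23} (2018); arXiv:1804.04703.

\bibitem[Go08]{Go08} P.~Goerss, \emph{Quasi-coherent sheaves on the moduli stack of formal groups}, arXiv:0802.0996.

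\bibitem[Ja03]{Ja03} J.~C.~Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.

\bibitem[Ka95]{Ka95} N.~Karpenko, \emph{Grothendieck Chow motives of Severi--Brauer varieties}, Algebra i Analiz \textbf{7} (1995), no.~4, 196--213.

\bibitem[LP23]{LP23} A.~Lavrenov, V.~Petrov, \emph{Morava $K$-theory and Rost invariant}, arXiv:2306.13605.

\bibitem[LSZ26]{LSZ26} A.~Lavrenov, P.~Sechin, M.~Zhykhovich, \emph{On the quadratic forms from $I^n$ and virtual Pfister neighbours, and their $J$-invariant}, arXiv:2612.37136.

\bibitem[La55]{La55} M.~Lazard, \emph{Sur les groupes de Lie formels \`a un param\`etre}, Bull. Soc. Math. France \textbf{83} (1955), 251--274.

\bibitem[LM07]{LM07} M.~Levine, F.~Morel, \emph{Algebraic cobordism}, Springer, 2007.

\bibitem[NZ06]{NZ06} A.~Nenashev, K.~Zainoulline, \emph{Oriented cohomology and motivic decompositions of relative cellular spaces}, J. Pure Appl. Algebra \textbf{205} (2006), 323--340.

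\bibitem[NPSZ18]{NPSZ18} A.~Neshitov, V.~Petrov, N.~Semenov, K.~Zainoulline, \emph{Motivic decompositions of twisted flag varieties and representations of Hecke-type algebras}, Adv. Math. \textbf{340} (2018), 791--818.

\bibitem[NiZ89]{NiZ89} W.~Nichols, M.~B.~Zoeller, \emph{A Hopf algebra freeness theorem}, Amer. J. Math. \textbf{111} (1989), 381--385.

\bibitem[Pa94]{Pa94} I.~Panin, \emph{On the algebraic $K$-theory of twisted flag varieties}, $K$-Theory \textbf{8} (1994), 541--585.

\bibitem[PS21]{PS21} V.~Petrov, N.~Semenov, \emph{Hopf-theoretic approach to motives of twisted flag varieties}, Compos. Math. \textbf{157} (2021), 963--996; arXiv:1908.08770.

\bibitem[PSZ08]{PSZ08} V.~Petrov, N.~Semenov, K.~Zainoulline, \emph{$J$-invariant of linear algebraic groups}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{41} (2008), 1023--1053.

\bibitem[Ro98]{Ro98} M.~Rost, \emph{The motive of a Pfister form}, preprint, 1998.

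\bibitem[SZ15]{SZ15} N.~Semenov, M.~Zhykhovich, \emph{Integral motives, relative Krull--Schmidt principle, and Maranda-type theorems}, Math. Ann. \textbf{363} (2015), 61--75.

\bibitem[Sk07]{Sk07} S.~Skryabin, \emph{Projectivity and freeness over comodule algebras}, Trans. Amer. Math. Soc. \textbf{359} (2007), 2597--2623.

\bibitem[Stacks]{Stacks} The Stacks Project Authors, \emph{The Stacks Project}.

\bibitem[St75]{St75} R.~Steinberg, \emph{On a theorem of Pittie}, Topology \textbf{14} (1975), 173--177.

\bibitem[Sw80]{Sw80} R.~Swan, \emph{On seminormality}, J. Algebra \textbf{67} (1980), 210--229.

\bibitem[Vi19]{Vi19} A.~Vishik, \emph{Stable and unstable operations in algebraic cobordism}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{52} (2019), 561--630.

\bibitem[VY07]{VY07} A.~Vishik, N.~Yagita, \emph{Algebraic cobordisms of a Pfister quadric}, J. London Math. Soc. \textbf{76} (2007), 586--604.

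\end{thebibliography}

\end{document}
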